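\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\ee}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\Lip}{\mathrm{Lip}_c}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Steiner symmetrization for quasilinear equations:\\
the exact range of the mass comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brock, D\'iaz, Ferone, G\'omez-Castro and Mercaldo proved a mass comparison under Steiner
symmetrization in $x$ for $-\Delta_{p,x}u-u_{yy}=f$ in a cylinder, and raised the question of
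removing the linearity in $y$. We answer it. For equations $-\diver\nabla\Phi(\nabla u)=f$, where
$\Phi(\xi,\eta)$ is $C^1$, strictly convex, radial in $\xi$ and of power growth, the comparison holds
if and only if $\Phi=B(|\xi|)+\frac12M\eta\cdot\eta$ with $tB'(t)$ convex. Sufficiency is proved in
every bounded open subset of $\RR^n\times\RR^m$, without growth conditions. For the $p$-Laplacian
with $p\ne2$, no inequality between Lebesgue norms survives, even with a constant: in a fixed
cylinder there are smooth non-negative data whose solutions tend to $+\infty$ locally uniformly,
while the solutions of the symmetrized problems tend to $0$ uniformly.
\end{abstract}

\section*{Introduction}

This paper concerns Dirichlet problems modelled on
\begin{equation}\label{eq:models}
\begin{cases}-\Delta_{p,x}u-\Delta_{q,y}u=f&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega,\end{cases}
\qquad\text{and}\qquad
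\begin{cases}-\Delta_pu=f&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega.\end{cases}
\end{equation}
Here $\Omega$ is a bounded open subset of $\RR^N=\RR^n_x\times\RR^m_y$, $n,m\ge1$, and
$\Delta_{p,x}u=\diver_x(|\nabla_xu|^{p-2}\nabla_xu)$. We ask when $u$ is controlled by the solution
$v$ of the same problem with $\Omega$ and $f$ symmetrized in the variable $x$ alone.

If all the variables are symmetrized, the answer goes back to Talenti \cite{T76,T79}, and the
nonlinearity of the operator is no obstacle. Partial symmetrization is better suited to anisotropic
problems, because it keeps the dependence on $y$, but much less is known about it.

Let us fix the notation. Functions are extended by zero outside their domain, and $\omega_n$ is the
volume of the unit ball of $\RR^n$. For a function $u(x,y)$ we set
\[
u^*(s,y)=\inf\big\{t\ge0:\ |\{x:|u(x,y)|>t\}|\le s\big\},\qquad u^\#(x,y)=u^*(\omega_n|x|^n,y).
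\]
The open set $\Omega^\#$ is obtained by replacing each section $\{x:(x,y)\in\Omega\}$ with the
centred open ball of equal measure. For functions of $x$ only we write $u^\star$ instead of $u^\#$.
The \emph{mass comparison} $u\prec v$ means that
\begin{equation}\label{eq:mass}
\int_0^su^*(\sigma,y)\,d\sigma\le\int_0^sv^*(\sigma,y)\,d\sigma
\qquad\text{for all $s>0$ and a.e. }y\in\RR^m .
\end{equation}
It implies $\|u\|_{L^r}\le\|v\|_{L^r}$ for $1\le r\le\infty$.

For linear equations, \eqref{eq:mass} is due to Alvino, Trombetti, D\'iaz and Lions \cite{ADTL} and
to Baernstein \cite{Bae}; other proofs are given in \cite{BS,BCFM}. The work closest to ours is that
of Brock, D\'iaz, Ferone, G\'omez-Castro and Mercaldo \cite{BDFGM}. By discretizing in $y$, they
obtained \eqref{eq:mass} for
\[
-\diver_x\big(a(|\nabla_xu|)\nabla_xu\big)-u_{yy}=f\ge0\qquad\text{in }\Omega_1\times(0,1),
\]
where $\Omega_1$ is a regular domain and $t^2a(t)$ is convex and of power growth. The same model is
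studied further in \cite{DFM}. General domains, $m>1$ and coefficients depending on $y$ are announced
in \cite{BDFGM} as future work. Its authors also express the hope that linearity in $y$ is only a
technical restriction. To our knowledge, \eqref{eq:mass} has been neither proved nor disproved for
the first problem in \eqref{eq:models} with $q\ne2$, or for the second with $p\neq2$.

We show that the restrictions on the domain, the dimension and the growth can all be removed. The two
structural hypotheses of \cite{BDFGM}, linearity in $y$ and convexity of $t^2a(t)$, turn out to be
necessary.

\section{Main results and structure of the paper}

We work in the spaces
\[
X^{p,q}(\Omega)=\{u\in W^{1,1}_0(\Omega):\ |\nabla_xu|\in L^p(\Omega),\ |\nabla_yu|\in L^q(\Omega)\},
\]
which embed in $L^q(\Omega)$ by Poincar\'e's inequality in $y$. For the first result we assume that
\begin{gather}
A:[0,\infty)\to[0,\infty)\text{ is convex and }A(0)=0,\tag{H$_1$}\label{H1}\\
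M(y)\text{ is a bounded, measurable, symmetric, uniformly positive definite matrix.}
\tag{H$_2$}\label{H2}
\end{gather}
Put $\beta(t)=A(t)/t$, $\beta(0)=0$ and $B(t)=\int_0^t\beta$. Then $\beta$ is non-decreasing, and
continuous on $(0,\infty)$. The energy
\[
J_f(w)=\int\Big(B(|\nabla_xw|)+\tfrac12M(y)\nabla_yw\cdot\nabla_yw-fw\Big)\,dx\,dy,\qquad f\in L^2,
\]
is convex, and strictly convex in $\nabla_yw$. It therefore has at most one minimizer in
$X^{1,2}(\Omega)$, and the direct method gives one when $\beta$ is unbounded.

\begin{theorem}\label{thm:suff}
Assume \eqref{H1} and \eqref{H2}, and let $\Omega\subset\RR^n\times\RR^m$ be bounded and open. Let
$f\in L^2(\Omega)$ and $g=g^\#\in L^2(\Omega^\#)$ satisfy $f\prec g$, and let $v$ minimize $J_g$ in
$X^{1,2}(\Omega^\#)$. Suppose that either
\begin{enumerate}
\item[(i)] $u$ minimizes $J_f$ in $X^{1,2}(\Omega)$, or
\item[(ii)] $u\in X^{p,2}(\Omega)$ for some $p\in[1,\infty)$, and
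$-\diver_x\mathbf a-\diver_y(M\nabla_yu)=f$ holds against test functions in $X^{p,2}(\Omega)$, where
$\mathbf a\in L^{p'}(\Omega)^n$ and $\mathbf a\cdot\nabla_xu\ge A(|\nabla_xu|)$.
\end{enumerate}
Then $u\prec v$.
\end{theorem}

The main theorem of \cite{BDFGM} is contained in the case $\Omega=\Omega_1\times(0,1)$, $M=1$,
$A(t)=t^2a(t)$, $g=f^\#$. Alternative (ii) admits fluxes $\mathbf a(x,y,u,\nabla u)$ that are neither
monotone nor variational.

For the converse we consider, for bounded $f\ge0$, the problems
\begin{align}
-\diver\nabla\Phi(\nabla u)&=f\quad\text{in }\Omega,& u&\in X^{p,q}(\Omega),\tag{P}\label{P}\\
-\diver\nabla\Phi(\nabla v)&=f^\#\quad\text{in }\Omega^\#,& v&\in X^{p,q}(\Omega^\#).
\tag{P$^\#$}\label{Ps}
\end{align}
The function $\Phi(\xi,\eta)\in C^1(\RR^n\times\RR^m)$ is convex, depends on $\xi$ only through
$|\xi|$, and satisfies $\Phi\ge\Phi(0)=0$. We also assume, for some $p,q\in(1,\infty)$ and $C>0$, that
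\begin{gather}
\big(\nabla\Phi(\xi,\eta)-\nabla\Phi(\xi',\eta')\big)\cdot(\xi-\xi',\eta-\eta')>0
\quad\text{if }\eta\ne\eta',\tag{H$_3$}\label{H3}\\
C^{-1}(|\xi|^p+|\eta|^q)-C\le\Phi(\xi,\eta)\le C(|\xi|^p+|\eta|^q+1).\tag{H$_4$}\label{H4}
\end{gather}
Each problem then has a unique weak solution, namely the minimizer of its energy.

\begin{theorem}\label{thm:char}
For such $\Phi$, and any $n,m\ge1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Phi(\xi,\eta)=B(|\xi|)+\frac12M\eta\cdot\eta$, where $M$ is a constant symmetric positive
definite matrix and $t\mapsto tB'(t)$ is convex.
\item[(b)] $u\prec v$ for every bounded open $\Omega$ and every $0\le f\in L^\infty(\Omega)$.
\item[(c)] For some $r\in[2,\infty)$,
\begin{equation}
\|u\|_{L^r}\le\|v\|_{L^r}\quad\text{whenever }\Omega=\Omega_1\times\Omega_2
\text{ and }0\le f\in C_c^\infty(\Omega),\tag{C$_r$}\label{Cr}
\end{equation}
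where $\Omega_1$ is the unit ball of $\RR^n$ and $\Omega_2\subset\RR^m$ is bounded, open and convex.
\end{enumerate}
Moreover, \eqref{Cr} for a single $r\in[1,\infty)$ already forces
$\Phi=B(|\xi|)+\frac12M\eta\cdot\eta$.
\end{theorem}

Thus the mass comparison holds for the first problem in \eqref{eq:models} exactly when $q=2$, and for
the second exactly when $p=2$. One might still hope for an estimate with a constant, or between
different norms. For the $p$-Laplacian even $\|u\|_{L^1}\le C\|v\|_{L^\infty}$ is false.

\begin{theorem}\label{thm:plap}
Let $1<p<\infty$, $p\ne2$, and $\Omega=\Omega_1\times(0,1)^m$, where $\Omega_1$ is the unit ball of
$\RR^n$. There are $0\le f_j\in C_c^\infty(\Omega)$ such that the solutions
$u_j,v_j\in W^{1,p}_0(\Omega)$ of $-\Delta_pu_j=f_j$ and $-\Delta_pv_j=f_j^\#$ satisfy
\[
u_j\to+\infty\ \text{ locally uniformly in }\Omega,\qquad v_j\to0\ \text{ uniformly in }\Omega .
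\]
\end{theorem}

Theorem \ref{thm:suff} is proved in Section \ref{sec:suff}, with no discretization and no regularity
theory. For each $y$ we project $u^\#-v$ onto the cone of symmetric decreasing functions of $x$. We
test the problem for $v$ with this projection, and the problem for $u$ with a rearrangement of it.

Theorem \ref{thm:char} is proved in Section \ref{sec:nec}. Large sources close to the faces of a
cylinder act as Dirichlet data. In a thin cylinder this lets us prescribe the gradient of the
solution, and \eqref{Cr} then says that the response to a further source does not depend on that
gradient.

Theorem \ref{thm:plap} is proved in Section \ref{sec:plap}, by combining the same boundary layers
with an oscillating $p$-harmonic function found by Wolff.

\section{Mass comparison in arbitrary open sets}\label{sec:suff}

In this section $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\RR^n)$. We denote by $\Pi$
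the metric projection onto the closed convex cone $\cK=\{c\in L^2(\RR^n):c=c^\star\}$.

\subsection{Some rearrangement results}

We use the following classical facts (see \cite{Bae,BS,BZ} and \cite[Section 2]{BCFM}).
\begin{enumerate}
\item[(R1)] $\langle a,c\rangle\le\langle a^\star,c^\star\rangle$ and
$\|a^\star-c^\star\|\le\|a-c\|$. Also, $a\prec b$ if and only if
$\langle a^\star,c\rangle\le\langle b^\star,c\rangle$ for all $c\in\cK$.
\item[(R2)] If $0\le a\in W^{1,1}(\RR^n)$ has compact support, then $a^\star\in W^{1,1}(\RR^n)$ and
$\int A(|\nabla a^\star|)\le\int A(|\nabla a|)$ for every $A$ as in \eqref{H1}.
\item[(R3)] If $u\in W^{1,1}_0(\Omega)$, then $u^\#\in W^{1,1}_0(\Omega^\#)$. The same is true for the
class $\Lip$ of Lipschitz functions with compact support.
\end{enumerate}
Suppose that $A(|\nabla a|)\in L^1$, and apply (R2) to the truncations $\min\{(a-t_1)_+,t_2-t_1\}$.
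This compares the finite measures $E\mapsto\int_{\{a^\star\in E\}}A(|\nabla a^\star|)$ and
$E\mapsto\int_{\{a\in E\}}A(|\nabla a|)$ on intervals, hence on Borel sets. Therefore
\begin{equation}\label{eq:wPS}
\int\theta(a^\star)A(|\nabla a^\star|)\le\int\theta(a)A(|\nabla a|)
\qquad\text{for every Borel function }\theta\ge0 .
\end{equation}

\subsection{The projection onto symmetric decreasing functions}

The operator $\Pi$ is known as isotonic regression, and is closely related to Halperin's level
function \cite{Hal}. For its link with majorization in finite dimensions see \cite{BTBD}. The use of
test functions with the same level sets as $u$, and of (R1) on difference quotients in $y$, comes from
\cite{BCFM}. What makes the nonlinear argument work here is the choice of $\Pi(u^\#-v)$.

\begin{lemma}\label{lem:proj}
Let $a\ge0$ and $b\in\cK$ be compactly supported functions in $W^{1,1}\cap L^2(\RR^n)$, and let
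$\psi=\Pi(a^\star-b)$. Then $\psi=\varphi(a^\star)$ for a non-decreasing $1$-Lipschitz function
$\varphi$ with $\varphi(0)=0$, and
\begin{equation}\label{eq:contact}
|\nabla a^\star|=|\nabla b|+|\nabla\psi|\qquad\text{a.e. on }\{\nabla\psi\ne0\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\cK$ is a cone,
\begin{equation}\label{eq:cone}
\langle a^\star-\psi,c\rangle\le\langle b,c\rangle\quad\text{for all }c\in\cK,\qquad
\langle a^\star-\psi,\psi\rangle=\langle b,\psi\rangle .
\end{equation}
The function $d=a^*-b^*$ is locally absolutely continuous on $(0,\infty)$. By the inequality in
\eqref{eq:cone}, $G(s)=\int_0^s(\psi^*-d)\ge0$. By the equality and Fubini's theorem, the integral of
$G$ against the non-negative measure $-(\psi^*)'$ vanishes. Hence $\psi^*$ is locally constant outside
the relatively closed set $S=\{s>0:G(s)=0\}$.

At $s\in S$ the function $G$ has a minimum, so $\psi^*(s-)\le d(s)\le\psi^*(s+)$. As $\psi^*$ is
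non-increasing, it is continuous on $(0,\infty)$ and equals $d$ on $S$.

Let $0<s_1<s_2$. If $[s_1,s_2]$ misses $S$, then $\psi^*(s_1)=\psi^*(s_2)$. Otherwise let $\sigma_1$
and $\sigma_2$ be the first and last points of $S$ in $[s_1,s_2]$. Then
\[
0\le\psi^*(s_1)-\psi^*(s_2)=d(\sigma_1)-d(\sigma_2)\le a^*(\sigma_1)-a^*(\sigma_2)\le a^*(s_1)-a^*(s_2).
\]
This defines $\varphi$ on the range of $a^*$, and we extend it by a constant. We have $\varphi(0)=0$
because $\psi\in L^2$. Finally, $(\psi^*)'=0$ outside $S$ and $(\psi^*)'=(a^*)'-(b^*)'$ a.e. on $S$.
All three derivatives are non-positive, which gives \eqref{eq:contact}.
\end{proof}

With the pair $(a,b)$ we also associate $\zeta=\varphi(a)$. Both $\varphi(t)$ and $t-\varphi(t)$ are
non-decreasing, so
\begin{equation}\label{eq:zeta}
\zeta^\star=\psi,\qquad(a-\zeta)^\star=a^\star-\psi,\qquad
\langle a-\zeta,\zeta\rangle=\langle a^\star-\psi,\psi\rangle .
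\end{equation}

\begin{lemma}\label{lem:firm}
For two pairs $(a_1,b_1)$ and $(a_2,b_2)$ as above,
\begin{equation}\label{eq:firm}
\|\zeta_1-\zeta_2\|^2\le\langle a_1-a_2,\zeta_1-\zeta_2\rangle-\langle b_1-b_2,\psi_1-\psi_2\rangle .
\end{equation}
Consequently $\|\psi_1-\psi_2\|\le\|\zeta_1-\zeta_2\|\le\|a_1-a_2\|+\|b_1-b_2\|$.
\end{lemma}

\begin{proof}
By (R1), \eqref{eq:zeta} and \eqref{eq:cone},
\[
\langle a_i-\zeta_i,\zeta_j\rangle\le\langle a_i^\star-\psi_i,\psi_j\rangle\le\langle b_i,\psi_j\rangle,
\]
with equality when $i=j$. Subtracting the two cases $i\ne j$ from the two cases $i=j$ gives
\eqref{eq:firm}. The last assertion follows from (R1) and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:suff}}

\paragraph{Step 1. Symmetry of $v$.}
Applying (R1) to difference quotients, we get $\|\partial_ev^\#(\cdot,y)\|\le\|\partial_ev(\cdot,y)\|$
for each $e\in\RR^m$ and a.e. $y$. Both sides are continuous in $e$, so the exceptional set can be
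taken independent of $e$. We may then choose for $e$ the eigenvectors of $M(y)$. It follows that
symmetrization does not increase the quadratic term of $J_g$. With (R1)--(R3) this gives
$v^\#\in X^{1,2}(\Omega^\#)$ and $J_g(v^\#)\le J_g(v)$. By uniqueness, $v=v^\#$.

\paragraph{Step 2. The test functions.}
For a.e. $y$, let $\psi(\cdot,y)$ and $\zeta(\cdot,y)$ be associated with the pair
$(|u(\cdot,y)|,v(\cdot,y))$. By Lemma \ref{lem:firm}, $\psi$ and $\zeta$ are measurable and their
difference quotients in $y$ are bounded in $L^2(\RR^N)$. Thus $\nabla_y\psi,\nabla_y\zeta\in L^2$, and
the difference quotients converge strongly. Passing to the limit in \eqref{eq:firm} and using the
eigenvectors of $M(y)$ as in Step 1, we obtain
\begin{equation}\label{eq:y}
\int M\nabla_y\zeta\cdot\nabla_y\zeta\le\int M\nabla_y|u|\cdot\nabla_y\zeta-\int M\nabla_yv\cdot\nabla_y\psi .
\end{equation}
By Lemma \ref{lem:proj}, $|\nabla_x\zeta|\le|\nabla_xu|$ and $|\nabla_x\psi|\le|\nabla_xu^\#|$, so
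$\zeta,\psi\in W^{1,1}(\RR^N)$. Since $0\le\zeta\le|u|$ and $0\le\psi\le u^\#$, we conclude that
$\zeta\in X^{1,2}(\Omega)$ and $\psi\in X^{1,2}(\Omega^\#)$. The function
\[
\tilde\zeta=\zeta\sgn u=\min\{\zeta,u_+\}-\min\{\zeta,u_-\}
\]
also belongs to $X^{1,2}(\Omega)$. It satisfies $\nabla_y\tilde\zeta=\sgn(u)\nabla_y\zeta$ and
$\nabla_x\tilde\zeta=\theta\nabla_xu$, where $\theta=\varphi'(|u|)\in[0,1]$ on each section.

\paragraph{Step 3. The problem for $u$.}
We claim that $A(|\nabla_xu|)\in L^1$ and
\begin{equation}\label{eq:testu}
\int\beta(|\nabla_xu|)|\nabla_x\zeta|+\int M\nabla_y|u|\cdot\nabla_y\zeta\le\int|f|\zeta .
\end{equation}
In case (ii), the integrability is immediate and we test with $\tilde\zeta\in X^{p,2}(\Omega)$. In case
(i), we divide the inequality $J_f(u)-J_f(u-\tau\tilde\zeta)\le0$ by $\tau$ and let $\tau\downarrow0$.
Fatou's lemma applies, because $B(|\nabla_xu|)\ge B((1-\tau\theta)|\nabla_xu|)$, and gives
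\eqref{eq:testu}. The same argument with $u$ in place of $\tilde\zeta$ gives the integrability.

By \eqref{eq:wPS} on each section, with weight $\varphi'$,
\begin{equation}\label{eq:x}
\int\beta(|\nabla_xu^\#|)|\nabla_x\psi|\le\int\beta(|\nabla_xu|)|\nabla_x\zeta|<\infty .
\end{equation}

\paragraph{Step 4. The problem for $v$, and conclusion.}
For $0<\tau\le1$, \eqref{eq:contact} and the monotonicity of $\beta$ give
\[
B(|\nabla_x(v+\tau\psi)|)-B(|\nabla_xv|)\le\tau\,\beta(|\nabla_xu^\#|)|\nabla_x\psi| .
\]
Since $J_g(v+\tau\psi)\ge J_g(v)$, letting $\tau\downarrow0$ yields
\begin{equation}\label{eq:testv}
\int g\psi\le\int\beta(|\nabla_xu^\#|)|\nabla_x\psi|+\int M\nabla_yv\cdot\nabla_y\psi .
\end{equation}
Adding \eqref{eq:y}--\eqref{eq:testv} and using (R1), we find
\[
\int M\nabla_y\zeta\cdot\nabla_y\zeta\le\int|f|\zeta-\int g\psi\le\int(f^\#-g)\psi\le0 .
\]
Hence $\zeta=0$ and $\psi=0$. Now \eqref{eq:cone} says that $u\prec v$. \qed

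\section{Necessity of the structure conditions}\label{sec:nec}

\subsection{Preliminaries and plane sources}

From now on all domains are convex, $\Omega_1$ is the unit ball of $\RR^n$, and boundary values are
traces. A \emph{solution with source $\mu$} is a weak solution of $-\diver\nabla\Phi(\nabla u)=\mu$
with $\Phi(\nabla u)\in L^1$. Its boundary values are zero unless stated otherwise. By \eqref{H3}, the
comparison principle holds. Convexity and \eqref{H4} give
\begin{equation}\label{eq:grad}
|\nabla_\xi\Phi|^{p'}+|\nabla_\eta\Phi|^{q'}\le C(1+|\xi|^p+|\eta|^q).
\end{equation}
Put $\cD(Z,Z_0)=\Phi(Z)-\Phi(Z_0)-\nabla\Phi(Z_0)\cdot(Z-Z_0)\ge0$. This function is convex and
coercive in $Z$. If it vanishes, then $\nabla\Phi(Z)=\nabla\Phi(Z_0)$, and by \eqref{H3} the vectors $Z$
and $Z_0$ have the same $\eta$-component. Passing to a.e. convergent subsequences, we deduce for vector
fields $Z_j=(\xi_j,\eta_j)$ and $Z_0=(\xi_0,\eta_0)$ that
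\begin{equation}\label{eq:breg}
\int\cD(Z_j,Z_0)\to0\quad\Longrightarrow\quad
\nabla\Phi(Z_j)\to\nabla\Phi(Z_0)\ \text{ and }\ \eta_j\to\eta_0\ \text{ in measure}.
\end{equation}

Fix a unit vector $e\in\{0\}\times\RR^m$. Choose orthonormal coordinates $y=(y',t)$ with $t=y\cdot e$,
and set
\[
z=(x,y'),\qquad D=\Omega_1\times(-\tfrac12,\tfrac12)^{m-1},\qquad\gamma(\tau)=\partial_e\Phi(\tau e).
\]
If $m=1$, the variable $y'$ is absent. The function $\gamma$ is an increasing homeomorphism of $\RR$
with $\gamma(0)=0$, and $|\gamma(\tau)|$ is comparable to $|\tau|^{q-1}$ for large $|\tau|$.

A function $U(t)$ has source $-(\gamma(U'))'$, which provides barriers. Suppose that the domain lies in
$\{0<t<\ell\}$, that the source lies between $0$ and $dz\,\nu(dt)$ with $\nu$ of mass $K$, and that the
boundary values lie in $[0,K_0]$. Comparison with $K_0+\int_0^t\gamma^{-1}(\nu((s,\ell)))\,ds$ gives
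\begin{equation}\label{eq:bound}
0\le u\le K_0+\ell\,\gamma^{-1}(K).
\end{equation}

A \emph{plane source} in $D\times I$, with $I$ a bounded open interval, is a finite sum
$\mu=\sum_ik_i(z)\delta_{t_i}$, where $0\le k_i\in L^\infty(D)$, $t_i\in I$, and $\delta_{t_i}$ is the
Dirac mass in $t$. We put $\mu^\#=\sum_ik_i^\#\delta_{t_i}$. The $t_i$ may coincide, in which case
$\mu^\#$ depends on the chosen decomposition.

\begin{lemma}\label{lem:approx}
For every plane source $\mu$ there are $0\le f_j\in C_c^\infty(D\times I)$ such that the solutions with
sources $f_j$ and $f_j^\#$ converge, boundedly and in $L^1$, to those with sources $\mu$ and $\mu^\#$.
In particular \eqref{Cr} extends to plane sources. It also extends to all bounded $f\ge0$.
\end{lemma}

\begin{proof}
Let $f_j=\sum_ik_{ij}(z)\rho_{ij}(t)$. Here $0\le k_{ij}\in C_c^\infty(D)$ tend to $k_i$ boundedly and
a.e., and the $\rho_{ij}$ are smooth probability densities concentrating at $t_i$, with disjoint
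supports for each fixed $j$. Then $f_j^\#=\sum_ik_{ij}^\#\rho_{ij}$. We can write $f_j=\partial_tF_j$ and
$\mu=\partial_tF$, where $F_j\to F$ boundedly and in $L^{q'}$. By (R1) the same is true of $f_j^\#$ and
$\mu^\#$.

The linear terms of the energies therefore converge uniformly on bounded subsets of $X^{p,q}$. By lower
semicontinuity and uniqueness, the minimizers converge weakly, hence in $L^1$. They are uniformly
bounded by \eqref{eq:bound}. A bounded $f$ is treated in the same way, by approximating it boundedly
and a.e.
\end{proof}

\subsection{Thin cylinders}

The next lemma is a simple case of dimension reduction (cf. \cite{LR}). Fix $\theta\in(0,1)$, and let
$T(s)=\min\{s/\theta,(1-s)/(1-\theta)\}$. For $P\in\RR^N$ and $\alpha\ge0$, let $H=H(P,\alpha)\ge0$ be
the unique solution of
\begin{equation}\label{eq:H}
\partial_e\Phi\Big(P+\frac H\theta e\Big)-\partial_e\Phi\Big(P-\frac H{1-\theta}e\Big)=\alpha .
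\end{equation}
The function $H$ is continuous, and $H(P,\cdot)$ is an increasing bijection of $[0,\infty)$.

\begin{lemma}\label{lem:thin}
Let $w_0,w_1\in\Lip(D)$ and $0\le k\in L^\infty(D)$, and put $P(z)=\nabla w_0(z)+w_1(z)e$. Let $u_\ee$
be the solution in $D\times(0,\ee)$ with source $k\delta_{\theta\ee}$ and boundary values $w_0+tw_1$.
Write
\[
u_\ee(z,\ee s)=w_0(z)+\ee sw_1(z)+\ee W_\ee(z,s).
\]
Then $W_\ee\to W_0:=H(P(z),k(z))\,T(s)$ in $L^1(Q)$ as $\ee\to0$, where $Q=D\times(0,1)$.
\end{lemma}

\begin{proof}
The function $W_\ee$ minimizes over $X^{p,q}(Q)$ the functional
\[
E_\ee(W)=\int_Q\Phi\big(P+\ee\nabla_z(sw_1+W)+\partial_sW\,e\big)-\int_DkW(\cdot,\theta).
\]
Let $Z_\ee$ be the argument of $\Phi$ for $W=W_\ee$. Put $Z_0=P+\partial_sW_0\,e$, which is bounded,
and $E_0=\int_Q\Phi(Z_0)-\int_DkW_0(\cdot,\theta)$. Using competitors $\tilde H(z)T(s)$, with
$\tilde H\in C_c^\infty(D)$ tending to $H(P,k)$ boundedly and a.e., we get
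$\limsup E_\ee(W_\ee)\le E_0$.

By \eqref{H4}, $\partial_sW_\ee$ and $W_\ee$ are then bounded in $L^q$, and $\ee\nabla_zW_\ee$ is bounded
in $L^{\min\{p,q\}}$. Since $\ee W_\ee\to0$, we have $\ee\nabla_zW_\ee\rightharpoonup0$. By \eqref{eq:H},
\[
\int_Q\partial_e\Phi(Z_0)\,\partial_s(W_\ee-W_0)=\int_Dk\,(W_\ee-W_0)(\cdot,\theta).
\]
Therefore
\[
0\le\int_Q\cD(Z_\ee,Z_0)=E_\ee(W_\ee)-E_0-\ee\int_Q\nabla\Phi(Z_0)\cdot\nabla_z(sw_1+W_\ee)\le o(1).
\]
By \eqref{eq:breg} and the $L^q$ bound, $\partial_sW_\ee\to\partial_sW_0$ in $L^1$. It remains to
integrate in $s$.
\end{proof}

\subsection{Boundary layers}

Here we assume that
\begin{equation}\label{eq:steep}
\liminf_{h\downarrow0}h^{q-1}\big(\gamma(c'/h)-\gamma(c/h)\big)>0\qquad\text{for all real }c<c' .
\end{equation}
This is evident for the models \eqref{eq:models}. In general we shall deduce it from \eqref{Cr}.

\begin{lemma}\label{lem:layer}
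Assume \eqref{eq:steep}, and let $b,w\in\Lip(D)$ be non-negative. For small $h>0$, let $u_h$ be a
solution in $D\times(0,\ell)$ with source $\gamma(w/h)\delta_h$, equal to $b$ on $\{t=0\}$ and to $0$ on
$\partial D\times(0,\ell)$. No condition is imposed on $\{t=\ell\}$. If $0\le u_h\le K$ for a constant
$K$, then $u_h(\cdot,h)\to b+w$ in $L^\infty(D)$.
\end{lemma}

\begin{proof}
\emph{Step 1. A constant source.}
Let $\BB_\rho$ denote balls in $\RR^{N-1}$, and let $Q=\BB_{2\rho}\times(0,\ell)$. Let $c\in\RR$, and
let $\chi$ be Lipschitz on $\overline Q$, with $|\chi|\le K$ and $\chi=0$ on $\BB_\rho\times\{0\}$. Let
$U_h$ be the solution in $Q$ with source $\gamma(c/h)\delta_h$ and boundary values $\chi$. The barriers
$\pm(K+c_\pm\min\{t/h,1\})$ give $|U_h|\le K+|c|$. Fix a probability density
$\vartheta\in C_c^\infty(\BB_\rho)$. We claim that
\begin{equation}\label{eq:mean}
c_h:=\int\vartheta(z)U_h(z,h)\,dz\longrightarrow c .
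\end{equation}

Put $Z_0=ce/h$. For $V\in X^{p,q}(Q)$ we have
$\int_{\{t<h\}}\nabla\Phi(Z_0)\cdot\nabla V=\gamma(c/h)\int V(\cdot,h)$. So $U_h$ minimizes
\[
\int_{Q\cap\{t<h\}}\cD(\nabla U,Z_0)+\int_{Q\cap\{t>h\}}\Phi(\nabla U)
\]
among functions with boundary values $\chi$. By \eqref{eq:grad}, $|\nabla\Phi(Z+\tau e/h)|=o(h^{-q})$
uniformly for bounded $Z$ and $\tau$. Hence, with the same uniformity,
\begin{equation}\label{eq:D1}
\cD(Z+\tau e/h,Z_0)=\frac1h\int_c^\tau\big(\gamma(s/h)-\gamma(c/h)\big)\,ds+o(h^{-q}).
\end{equation}
Take the competitor $\chi+c\,\kappa(z)\min\{t/h,(\ell-t)/(\ell-h)\}$, where
$\kappa\in C_c^\infty(\BB_{2\rho})$ and $0\le\kappa\le1$. By \eqref{eq:D1} its energy is at most
$h^{1-q}(C|\{\kappa\ne1\}|+o(1))$, with $C$ independent of $\kappa$. Since $\kappa$ is arbitrary,
\[
\int_{Q\cap\{t<h\}}\cD(\nabla U_h,Z_0)=o(h^{1-q}).
\]
The mean of $\nabla U_h$ for the probability measure $h^{-1}\vartheta(z)\,dz\,dt$ on $\{t<h\}$ is
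$c_he/h+O(1)$, as one sees by integrating by parts in $z$. Jensen's inequality and \eqref{eq:D1} now
give $h^{q-1}\int_c^{c_h}(\gamma(s/h)-\gamma(c/h))\,ds\to0$. By \eqref{eq:steep} and the monotonicity
of $\gamma$, this proves \eqref{eq:mean}.

\emph{Step 2. Sliding.}
Given $\sigma>0$, choose $\rho$ so that $b$ and $w$ oscillate by at most $\sigma$ on balls of radius
$4\rho$, and vanish within distance $4\rho$ of $\partial D$. Choose $\chi\ge0$ as in Step 1, equal to $K$
on the top and on the lateral boundary of $Q$. Fix $z_0\in D$ and take $c=w(z_0)+\sigma$, so that
$U_h\ge0$. For every $z_1\in\BB_{2\rho}(z_0)$, the comparison principle gives
\[
u_h(z,t)\le b(z_0)+\sigma+U_h(z-z_1,t)\qquad\text{in }(D\cap\BB_{2\rho}(z_1))\times(0,\ell).
\]
Take traces on $\{t=h\}$, multiply by $\vartheta(z-z_1)$ and integrate in $z_1$. For a.e.
$z\in D\cap\BB_\rho(z_0)$ we get
\[
u_h(z,h)\le b(z_0)+\sigma+c_h=b(z_0)+w(z_0)+2\sigma+o(1).
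\]
If $\BB_{4\rho}(z_0)\subset D$, the same argument with $-\chi$ and $c=w(z_0)-\sigma$ gives
$u_h(z,h)\ge b(z_0)+w(z_0)-2\sigma-o(1)$; here we use $b\le K$. Otherwise $b(z_0)=w(z_0)=0$, and this
bound is trivial. Finitely many balls $\BB_\rho(z_0)$ cover $D$, so
$\limsup\|u_h(\cdot,h)-b-w\|_{L^\infty}\le4\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:char}}

Under (a) we have $q=2$, and $J_f=+\infty$ on $X^{1,2}\setminus X^{p,2}$. So (a) implies (b) by Theorem
\ref{thm:suff}. Clearly (b) implies (c). We now assume \eqref{Cr} for some $r\in[1,\infty)$. The
restriction $r\ge2$ is needed only in Steps 4 and 5.

\paragraph{Step 1. Proof of \eqref{eq:steep}.}
Let $E_1,E_2\subset\Omega_1$ be a centred ball and the adjacent annulus of the same measure. For
$\alpha\ge\alpha'\ge0$ define, as functions on $D$,
\[
k_1=\tfrac12(\alpha\mathbf 1_{E_1}+\alpha'\mathbf 1_{E_2}),\qquad
k_2=\tfrac12(\alpha'\mathbf 1_{E_1}+\alpha\mathbf 1_{E_2}).
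\]
Then $k_1^\#=k_2^\#=k_1$. Apply \eqref{Cr} in $D\times(0,\ee)$ to the plane source
$k_1\delta_{\theta\ee}+k_2\delta_{\theta\ee}$, and use Lemma \ref{lem:thin} with $w_0=w_1=0$. The
functions $W_\ee$ are uniformly bounded by \eqref{eq:bound}, so they converge in $L^r$. We obtain
\[
2H\big(0,\tfrac{\alpha+\alpha'}2\big)^r\le H(0,\alpha)^r+H(0,\alpha')^r .
\]
Thus $H(0,\cdot)^r$ is convex, and its inverse
$\tau\mapsto\gamma(\tau^{1/r}/\theta)-\gamma(-\tau^{1/r}/(1-\theta))$ is concave. Rescaling $\tau$ and
letting $\theta\to0$ or $\theta\to1$, we see that $\gamma(\tau^{1/r})$ and $-\gamma(-\tau^{1/r})$ are
concave on $[0,\infty)$. For $0\le c<c'<c''$ it follows that
\[
\frac{\gamma(c'/h)-\gamma(c/h)}{(c')^r-c^r}\ge\frac{\gamma(c''/h)-\gamma(c'/h)}{(c'')^r-(c')^r}.
\]
Recall that $\gamma(\tau)$ is comparable to $\tau^{q-1}$ at infinity. If $c''$ is fixed large enough,
the right side is therefore at least a positive multiple of $h^{1-q}$ for small $h$. Negative arguments
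are treated in the same way, and \eqref{eq:steep} follows.

\paragraph{Step 2. Non-zero boundary values.}
From now on $\theta=\frac12$. Let $w_0,w_1\in\Lip(D)$ be such that $w_0$ and $\tilde w=w_0+\ee w_1$
coincide with their symmetrizations for all small $\ee$. Let $u_\ee$ and $v_\ee$ be the solutions of
Lemma \ref{lem:thin} for $k$ and $k^\#$. We claim that $\|u_\ee\|_{L^r}\le\|v_\ee\|_{L^r}$.

Fix $\ee$, and consider in $D\times(-h,\ee+h)$ the plane source
\[
\mu_h=\gamma(w_0/h)\,\delta_0+k\,\delta_{\ee/2}-\gamma(-\tilde w/h)\,\delta_\ee .
\]
Its symmetrization differs only in having $k^\#$ in place of $k$. Take $K$ larger than $\max w_0$ and
$\max\tilde w$. Let $U(t)$ be the piecewise affine function with nodes $-h$, $0$, $\ee/2$, $\ee$,
$\ee+h$ and values $0$, $K$, $K+\ee H(0,\|k\|_\infty)$, $K$, $0$. By \eqref{eq:steep}, the source of $U$
exceeds $\mu_h$ and $\mu_h^\#$ for small $h$. So the solutions with these two sources are bounded
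uniformly in $h$.

By Lemma \ref{lem:layer}, applied with $e$ and with $-e$, their traces on $\{t=0\}$ and $\{t=\ee\}$ tend
uniformly to $w_0$ and $\tilde w$. By comparison, they tend uniformly to $u_\ee$ and $v_\ee$ in
$D\times(0,\ee)$. Letting $h\to0$ in \eqref{Cr} proves the claim.

By \eqref{eq:bound}, $u_\ee$ is bounded uniformly in $\ee$. Hence the quotient
$\ee^{-1}[u_\ee(z,\ee s)^r-(w_0+\ee sw_1)^r]$ is dominated by $C|W_\ee|$, and by Lemma \ref{lem:thin} it
tends to $rw_0^{r-1}W_0$ in $L^1$. The same applies to $v_\ee$. The claim thus yields
\begin{equation}\label{eq:first}
\int_Dw_0^{r-1}H(P(z),k(z))\,dz\le\int_Dw_0^{r-1}H(P(z),k^\#(z))\,dz .
\end{equation}

\paragraph{Step 3. Linearity in $y$.}
Let $P_i=(\xi_i,\eta_i)$ with $\xi_i\ne0$, $i=1,2$. Choose $g\in C^1([0,\frac12])$ with $g'<0$, and
$l\in C^1([0,\frac12];\RR^m)$, both vanishing at $\frac12$ and extended by zero, such that
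\[
(-g',l)(0)=(|\xi_1|,\eta_1),\qquad(-g',l)(\tfrac14)=(|\xi_2|,\eta_2).
\]
We can arrange that $g(\frac14)/g(0)$ is as close to $1$ as we wish. Define $w_0$ and $w_1$ by
\[
w_0(z)+tw_1(z)=\kappa(y')\big(g(|x|)+l(|x|)\cdot y\big),
\]
where $\kappa\ge0$ is a cut-off function equal to $1$ near $y'=0$. If $t$ and the support of $\kappa$ are
small, this function is non-negative and non-increasing in $|x|$. So Step 2 applies.

Let $k$ be $\alpha$ times the indicator of a small ball centred at $(x_0,0)$, with $|x_0|=\frac14$.
Then $k^\#$ is its translate to the origin. Note that $H(P,\alpha)$ depends on the $\xi$-component of
$P$ only through its length. Shrinking the ball in \eqref{eq:first}, we therefore get
\[
g(\tfrac14)^{r-1}H(P_2,\alpha)\le g(0)^{r-1}H(P_1,\alpha).
\]
Hence $H(P_2,\alpha)\le H(P_1,\alpha)$. By symmetry and continuity, $H$ does not depend on $P$.

By \eqref{eq:H}, the increment $\partial_e\Phi(P+\tau e)-\partial_e\Phi(P)$ is then a function of $\tau$
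alone. It is additive, continuous and increasing, so $\partial_e^2\Phi$ is a positive constant. This
holds for every $e$. By polarization, the distributional Hessian $D_\eta^2\Phi$ is a constant positive
definite matrix $M$, that is,
\[
\Phi(\xi,\eta)=B(|\xi|)+d(\xi)\cdot\eta+\tfrac12M\eta\cdot\eta .
\]
The function $\xi\mapsto\lambda^{-1}B(|\xi|)\pm d(\xi)\cdot\eta$ is convex for all $\lambda>0$ and all
$\eta$. So $d$ is affine. It is also even, and $d(0)=\nabla_\eta\Phi(0)=0$. Thus $d=0$, which proves the
last assertion of the theorem.

\paragraph{Step 4. A P\'olya--Szeg\H o inequality.}
Let $r\ge2$. Write $\beta=B'$, $A(t)=t\beta(t)$, $\mathbf b(\xi)=\nabla_\xi\Phi(\xi,0)$ and
$L=-\diver_y(M\nabla_y)$. Let $E$ be the unit ball of $\RR^m$, and let $\phi(y)=1-|y|^{2j}$ with
$j\in\mathbb N$, so that $L\phi\ge0$. For $0\le a\in\Lip(\Omega_1)$ put $w=a(x)\phi(y)$.

Solve \eqref{P} in $\Omega_1\times\ee E$ with $f(x,y)=\ee^{-2}(Lw)(x,y/\ee)$, and dilate in $y$. The
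resulting function $u_\ee$ satisfies $0\le u_\ee\le\|a\|_\infty\phi$, and it minimizes
\[
\int_{\Omega_1\times E}\Big(B(|\nabla_xu|)+\frac1{2\ee^2}M\nabla_y(u-w)\cdot\nabla_y(u-w)\Big).
\]
Comparing with $w$, we first see that $u_\ee\to w$ in $L^2$ and $\nabla_xu_\ee\rightharpoonup\nabla_xw$
in $L^p$. The same comparison then gives
\[
\int\cD\big((\nabla_xu_\ee,0),(\nabla_xw,0)\big)+\frac1{2\ee^2}\int M\nabla_y(u_\ee-w)\cdot\nabla_y(u_\ee-w)
\le\int\mathbf b(\nabla_xw)\cdot\nabla_x(w-u_\ee)\to0 .
\]
Hence $\|u_\ee-w\|_{L^2}=o(\ee)$. Also $\mathbf b(\nabla_xu_\ee)\to\mathbf b(\nabla_xw)$ in $L^1$, by
\eqref{eq:breg} and \eqref{eq:grad}.

Let $\rho\in H^1_0(E)\cap L^\infty(E)$ solve $L\rho=\phi^{r-1}$. Testing the equation for $u_\ee$ with
$a^{r-1}\rho$, we get
\[
\int w^{r-1}(u_\ee-w)=-\ee^2\int\rho\,\mathbf b(\nabla_xu_\ee)\cdot\nabla(a^{r-1}).
\]
Since $r\ge2$ and $u_\ee$ is bounded, Taylor's formula gives
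\[
\int u_\ee^r=\int w^r-r(r-1)\ee^2\int\rho\,a^{r-2}\,|\nabla a|\,\beta(\phi|\nabla a|)+o(\ee^2).
\]
The same expansion holds for \eqref{Ps}, with $a^\star$ in place of $a$ and with the same leading term.
We apply \eqref{Cr}, let $\ee\to0$, and then let $j\to\infty$, so that $\phi\uparrow1$. The result is
\begin{equation}\label{eq:PSnec}
\int(a^\star)^{r-2}A(|\nabla a^\star|)\,dx\le\int a^{r-2}A(|\nabla a|)\,dx .
\end{equation}

\paragraph{Step 5. Convexity of $A$.}
It is a familiar fact that inequalities such as \eqref{eq:PSnec} force convexity; here is the argument.
Let $\lambda$ be a smooth positive function on $S^{n-1}$, and denote averages over $S^{n-1}$ by a bar.
For small $\sigma>0$ take
\[
a(x)=\Big(\sigma-\frac{(|x|-\frac12)_+}{\lambda(x/|x|)}\Big)_+ .
\]
For $0<t<\sigma$, the level set $\{a=t\}$ is given by $|x|=\frac12+(\sigma-t)\lambda$, and on it
$|\nabla a|=1/\lambda+O(\sigma)$. The radius $R(t)$ of $\{a^\star>t\}$ satisfies
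$R^n=\overline{(\frac12+(\sigma-t)\lambda)^n}$, so $-R'=\bar\lambda+O(\sigma)$. Divide \eqref{eq:PSnec} by
$\sigma^{r-1}$ and let $\sigma\to0$. Since $\lambda A(1/\lambda)=\beta(1/\lambda)$, we obtain
\[
\beta(1/\bar\lambda)\le\overline{\beta(1/\lambda)} .
\]
Let $\lambda$ approximate a function that is constant on each of two opposite hemispheres. Then
$\tau\mapsto\beta(1/\tau)$ is seen to be midpoint convex, hence convex. It is thus a supremum of affine
functions $c_i+d_i\tau$, and $A(t)=\sup_i(c_it+d_i)$ is convex. This proves (a). \qed

\section{The $p$-Laplacian}\label{sec:plap}

In this section $\Phi(Z)=|Z|^p/p$ with $p\ne2$, so $\gamma(\tau)=|\tau|^{p-2}\tau$. After a translation,
$\Omega=D\times(0,1)$. For a plane source $\mu$ and $b\in\Lip(D)$, let $u[\mu,b]$ be the solution with
source $\mu$ that equals $b$ on $\{t=0\}$ and $0$ on the rest of $\partial\Omega$. We shall obtain
Theorem \ref{thm:plap} by iterating the following statement, which trades boundary values for a source.

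\begin{proposition}\label{prop:step}
Let $\mu$ be a plane source, and let $b,w\in\Lip(D)$ satisfy $b\ge0$ and $0\le w<1$. Let
$\mathcal C\subset\Omega$ be compact and $0<\sigma<1$. There is a plane source $\nu$ such that
\[
u[\nu,b]\ge u[\mu,b+w]-\sigma\ \text{ on }\mathcal C,\qquad
\max u[\nu^\#,0]\le\max\{1,\max u[\mu^\#,0]\}+\sigma .
\]
\end{proposition}

We use two standard regularity facts. First, solutions with Lipschitz boundary values and source
$\partial_tF$, $F\in L^\infty$, are H\"older continuous on $\overline\Omega$, with a bound depending only
on these norms of the data \cite[Chapter 4]{LU}. Second, bounded families of $p$-harmonic functions are
locally equicontinuous, up to any relatively open part of a convex boundary on which their boundary
values are equicontinuous, and their limits are $p$-harmonic \cite[Chapter 6]{HKM}.

\subsection{Oscillating boundary values}

The hypothesis $p\neq2$ enters only through the next result. It is due to Wolff \cite[Lemma 1]{W} for
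$p>2$ and to Lewis \cite{Lew} for $p<2$; see also \cite[Section 1]{ALV}.

\begin{lemma}[Wolff, Lewis]
There is a bounded Lipschitz function $\Psi(x_1,t)$ on the closed half-plane $\{t\ge0\}$ that is
$p$-harmonic for $t>0$, is $1$-periodic in $x_1$, tends to $0$ as $t\to\infty$, and satisfies
$\int_0^1\Psi(x_1,0)\,dx_1\ne0$.
\end{lemma}

The convergence is uniform in $x_1$, since $\Psi$ is Lipschitz and periodic. Put $\phi=\Psi(\cdot,0)$.
Multiplying by a constant, we may assume that $|\phi|\le1$ and $\bar\phi:=\int_0^1\phi<0$. The
superposition of rapidly oscillating copies of $\phi$ used below is also Wolff's idea; it was developed
further in \cite{LMW}.

\begin{lemma}\label{lem:hom}
Let $\mu$ be a plane source and $b,c\in\Lip(D)$. Then $u_j=u[\mu,b+c\,\phi(jx_1)]$ tends to $u[\mu,b]$
locally uniformly in $\Omega$ as $j\to\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1. Uniqueness in the half-space.}
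Let $\Psi_1=b_0+c_0\Psi(x_1+s_0,t)$, with constants $b_0,c_0,s_0$. Let $U$ be bounded and $p$-harmonic in
$\{t>0\}\subset\RR^N$, continuous up to $\{t=0\}$, and equal to $\Psi_1$ there. We claim that $U=\Psi_1$.

The function $U$ is uniformly continuous. Let $\overline U$ be the supremum of its translates in $z$ by
the vectors of $\mathbb Z\times\RR^{N-2}$. It is bounded, continuous and $p$-subharmonic, hence a weak
subsolution \cite[Chapter 7]{HKM}. It depends only on $(x_1,t)$, is $1$-periodic in $x_1$, and equals
$\Psi_1$ on $\{t=0\}$. On one period, Caccioppoli's inequality gives
\[
\int_{\{R<t<2R\}}\big(|\nabla\overline U|^p+|\nabla\Psi_1|^p\big)\le CR^{1-p}.
\]
For $\sigma>0$, test the difference of the equations with $(\overline U-\Psi_1-\sigma)_+\kappa(t)$, where
$\kappa$ decreases linearly from $1$ to $0$ on $[R,2R]$. By H\"older's inequality, the term containing
$\kappa'$ is $O(R^{1-p})$. Letting $R\to\infty$, we get $\nabla(\overline U-\Psi_1-\sigma)_+=0$. Hence
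$U\le\overline U\le\Psi_1$. The same argument for $-U$ proves the claim.

\emph{Step 2. Blow-up.}
The $u_j$ are uniformly bounded, by \eqref{eq:bound} after adding a constant. We show that, for each
$R>0$,
\begin{equation}\label{eq:blow}
\sup_{z\in D}\big|u_j(z,R/j)-b(z)-c(z)\Psi(jx_1,R)\big|\to0 .
\end{equation}
Suppose that this fails along points $z_j\to z_\infty$. If $z_\infty\in\partial D$, all boundary values
vanish near $(z_\infty,0)$, and equicontinuity gives a contradiction. If $z_\infty\in D$, the functions
$u_j(z_j+z/j,t/j)$ are $p$-harmonic in expanding half-balls, with uniformly Lipschitz values on
$\{t=0\}$. A subsequence converges locally uniformly in $\{t\ge0\}$. By Step 1 the limit is
$b(z_\infty)+c(z_\infty)\Psi(x_1+s_0,t)$, where $s_0$ is the limit modulo $1$ of the first coordinate of
$jz_j$. Evaluating at $(0,R)$ gives a contradiction again.

By \eqref{eq:blow}, the continuity of $u[\mu,b]$ and the comparison principle,
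\[
\limsup_{j\to\infty}\ \sup_{D\times(R/j,1)}|u_j-u[\mu,b]|\le\|c\|_\infty\max|\Psi(\cdot,R)| .
\]
Now let $R\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:step}}

We may assume that $w\not\equiv0$.

\paragraph{Step 1. Boundary values of small mass.}
Fix $\tau\in(0,\frac12)$ and $\lambda$ with $1+\tau\bar\phi+2\tau^2<\lambda<1$. Consider
\[
\tilde w=w+\tau w(1-w)\phi(jx_1).
\]
This function is Lipschitz, has the same support as $w$, and satisfies $0\le\tilde w<1$. Moreover,
\[
\frac{\tilde w}{1-\tilde w}=\frac w{1-w}\Big(1+\frac{\tau\phi(jx_1)}{1-\tau w\phi(jx_1)}\Big)
\le\frac w{1-w}\big(1+\tau\phi(jx_1)+2\tau^2\big).
\]
Put $I(w)=\sup_{y'}\int\frac w{1-w}\,dx$. Since $w/(1-w)$ is uniformly continuous, we have
$I(\tilde w)\le\lambda I(w)$ for large $j$. By Lemma \ref{lem:hom}, $u[\mu,b+\tilde w]$ is then as close
to $u[\mu,b+w]$ on $\mathcal C$ as we wish.

We repeat this operation with summable errors. This gives functions $w_i\in\Lip(D)$, with the same
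support as $w$, such that
\begin{equation}\label{eq:wi}
0\le w_i<1,\qquad I(w_i)\to0,\qquad u[\mu,b+w_i]\ge u[\mu,b+w]-\sigma/2\ \text{ on }\mathcal C .
\end{equation}

\paragraph{Step 2. The symmetrized boundary values.}
The $w_i^\#$ are supported in a fixed compact subset of $D$, and $w_i^\#\le I(w_i)/(\omega_n|x|^n)$. The
functions $v_i=u[\mu^\#,w_i^\#]$ are uniformly bounded, and they are $p$-harmonic in $D\times(0,t_0)$ for
some $t_0>0$. So a subsequence converges locally uniformly in $(\overline D\times[0,t_0))\setminus\Gamma$,
where $\Gamma$ is a compact subset of $D\times\{0\}$ contained in the subspace $\Sigma=\{x=0,\ t=0\}$. The
limit $V\ge0$ is bounded and $p$-harmonic, and it vanishes on the bottom and lateral boundary outside
$\Gamma$.

We claim that $\Lambda:=\lim_{t\downarrow0}\sup_{D\times(0,t)}V$ is zero. Otherwise there are points
tending to $\Gamma$ at which $V\to\Lambda>0$. Dilate about their projections on $\Sigma$, so that their
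distance to $\Sigma$ becomes $1$. In the limit we obtain a $p$-harmonic function in $\{t>0\}$ that is at
most $\Lambda$, vanishes continuously on $\{t=0\}\setminus\Sigma$, and equals $\Lambda$ at a point at
distance $1$ from $\Sigma$. That point must be interior, which contradicts the strong maximum principle.

We can therefore fix $t_1\in(0,t_0)$ and $i$ such that $v_i(\cdot,t_1)\le\sigma/2$. By comparison,
$v_i\le1$ for $t\le t_1$, and $v_i\le u[\mu^\#,0]+\sigma/2$ for $t\ge t_1$. Thus
\begin{equation}\label{eq:vi}
\max u[\mu^\#,w_i^\#]\le\max\{1,\max u[\mu^\#,0]\}+\sigma/2 .
\end{equation}

\paragraph{Step 3. From boundary values to a source.}
Let $\nu_h=\mu+(w_i/h)^{p-1}\delta_h$, so that $\nu_h^\#=\mu^\#+(w_i^\#/h)^{p-1}\delta_h$. Let $U(t)$ be
the barrier used for \eqref{eq:bound}, with source exceeding $\mu$ and $\mu^\#$. For small $h$, the
function $\max b+2\min\{t/h,1\}+U(t)$ is a supersolution for $\nu_h$ and $\nu_h^\#$. So $u[\nu_h,b]$ and
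$u[\nu_h^\#,0]$ are uniformly bounded. By Lemma \ref{lem:layer} and the comparison principle,
\[
\sup_{\{t\ge h\}}\big|u[\nu_h,b]-u[\mu,b+w_i]\big|\to0,\qquad
\sup_{\{t\ge h\}}\big|u[\nu_h^\#,0]-u[\mu^\#,w_i^\#]\big|\to0 .
\]
In $\{t<h\}$, the function $u[\nu_h^\#,0]$ does not exceed its maximum on $\{t=h\}$. In view of
\eqref{eq:wi} and \eqref{eq:vi}, we can take $\nu=\nu_h$ with $h$ small. \qed

\subsection{Proof of Theorem \ref{thm:plap}}

Fix $w\in\Lip(D)$ with $0\le w<1$ and $w\not\equiv0$. Then $u[0,w]>0$ in $\Omega$. Let $j\in\mathbb N$,
and let $\mathcal C_j$ be the set of points of $\Omega$ at distance at least $1/j$ from $\partial\Omega$.
Starting from $\mu=0$, apply Proposition \ref{prop:step} $j$ times, with $\sigma=1/(2j)$ and
$b=(j-1)w,(j-2)w,\dots,0$ in turn. We obtain a plane source $\mu_j$ such that
\[
u[\mu_j,0]\ge u[0,jw]-\tfrac12=j\,u[0,w]-\tfrac12\ \text{ on }\mathcal C_j,\qquad
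\max u[\mu_j^\#,0]\le\tfrac32 .
\]
In Lemma \ref{lem:approx} the primitives in $t$ of the approximating sources are uniformly bounded. By
the H\"older estimate, the convergence in that lemma is therefore uniform. So there is
$0\le g_j\in C_c^\infty(\Omega)$ such that the solution with source $g_j$ is at least $j\,u[0,w]-1$ on
$\mathcal C_j$, while the solution with source $g_j^\#$ is at most $2$. For $f_j=j^{-(p-1)/2}g_j$,
homogeneity gives
\[
u_j\ge\sqrt j\,u[0,w]-1\ \text{ on }\mathcal C_j,\qquad0\le v_j\le2/\sqrt j\ \text{ in }\Omega .
\]
The theorem follows. \qed

\section{Open problems}

\begin{enumerate}
\item Our counterexamples keep the domain symmetric and rearrange the source. They do not decide whether
\eqref{eq:mass} holds for the $p$-torsion function, that is, for $f\equiv1$ and variable $\Omega$.
\item For $1\le r<2$ we have shown that \eqref{Cr} forces linearity in $y$, but not that it forces the
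convexity of $tB'(t)$. For $r=\infty$ we have disproved \eqref{Cr} only for the $p$-Laplacian.
\item The power bounds \eqref{H4} are used in Section \ref{sec:nec}, above all in Lemma \ref{lem:layer}.
We do not know whether Theorem \ref{thm:char} remains true for integrands of nearly linear growth in
$\eta$.
\end{enumerate}

\end{document}
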